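# Classical estimation of covariant quantum kernels on arbitrary coupling graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariant quantum kernels compare data from a group through their action on a fiducial state. In the version implemented on hardware, the data are single-qubit rotations and the ideal fiducial state is a graph state. Known classical algorithms for this kernel need a shallow circuit or a restricted coupling graph. We remove both conditions. For every $n$-qubit stabilizer state, the mean value of any product of single-qubit contractions can be estimated to additive error $\delta$ with $\tilde O(n^3/\delta^2)$ classical operations, after polynomial preprocessing. This settles the Clifford mean-value case of the graph-based forrelation problem on general graphs. The algorithm rests on a decomposition of stabilizer states that we derive from Lovász's matroid parity theorem. We apply it to labeling cosets with error, and show that kernel alignment, training and classification with the variational graph-state kernel can all be simulated in polynomial time on every graph.

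---

Kernel methods reduce a non-linear learning task to a computation on a matrix of pairwise similarities. Each datum $x$ is assigned a feature vector, and a learner such as the support vector machine sees these vectors only through their inner products $K(x,\tilde x)$ [1]. When the feature vectors are quantum states, the inner products are transition probabilities. A quantum computer estimates them to additive error $\delta$ from $O(\delta^{-2})$ runs of a circuit [2,3]. This routine, quantum kernel estimation (QKE), is the only quantum step of the learner. A superpolynomial advantage therefore requires a kernel that no efficient classical algorithm can estimate to the same accuracy. Such kernels exist if the discrete logarithm is hard [4], but they rely on large arithmetic circuits.

Glick *et al.* [5] introduced a family that contains this example as well as kernels suited to present hardware. For a unitary representation $D$ of a group $G$ and a fiducial state $|\psi\rangle$, their *covariant quantum kernel* is

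$$K(x,\tilde x)=|\langle\psi|D_x^\dagger D_{\tilde x}|\psi\rangle|^2. \tag{1}$$

They applied it to *labeling cosets with error* (LCE), where the learner must assign a perturbed group element to one of two cosets of a subgroup $S$. In their 27-qubit experiment, $G=SU(2)^{\otimes n}$ acts by single-qubit rotations and $S$ is the stabilizer group of the graph state on the coupling graph $\Gamma$. The fiducial state is trained by kernel alignment within the family

$$|\psi_\lambda\rangle=\prod_{(j,k)\in\Gamma}\mathrm{CZ}_{jk}\,\big(\cos\tfrac\lambda2|0\rangle+\sin\tfrac\lambda2|1\rangle\big)^{\otimes n}, \tag{2}$$

which reaches the $S$-invariant graph state at $\lambda=\pi/2$. Related kernels have since been run on 156 qubits [6], and the concentration of the coset kernel has been analyzed [7]. Glick *et al.* observed that their circuit falls to a classical method for two-dimensional geometries [8]. They pointed to greater depth and other coupling topologies as the ways to escape that method.

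Later algorithms have closed these routes in part. Output probabilities of constant-depth circuits of any connectivity can be estimated in quasi-polynomial time [9] and, by a recent result, in polynomial time [10]. This covers graphs of bounded degree. Zhang and Zhang allow Clifford circuits of any depth, but require the non-Clifford layer to be diagonal [11]. Closest to our work is the algorithm of Bravyi, Gosset, Grier and Schaeffer for *graph-based forrelation* [12]. It takes time $O(n4^w\delta^{-2})$ when $\Gamma$ is split into two induced subgraphs of treewidth $w$, which covers planar and bipartite graphs. They noted that their problem includes the mean values of product operators on Clifford states, and they left general graphs open. None of these results gives a polynomial bound for Eq. (1) with generic rotations on a generic dense graph.

We show that no condition on the graph, the Clifford depth or the rotations is needed. Throughout, $0<\delta,\xi<1/2$.

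**Theorem 1.** *Let $|\psi\rangle$ be an $n$-qubit stabilizer state, given by its generators, and let $O_1,\dots,O_n$ be single-qubit operators with $\|O_j\|\le1$. A classical randomized algorithm estimates the complex number*

$$f=\langle\psi|O_1\otimes\cdots\otimes O_n|\psi\rangle \tag{3}$$

*to additive error $\delta$ with probability at least $1-\xi$. It uses $O\big(n^3\delta^{-2}\log^2\frac{n}{\delta\xi}\big)$ arithmetic operations, after deterministic polynomial-time preprocessing that depends only on $|\psi\rangle$.*

Since $D_x^\dagger D_{\tilde x}$ is a product operator, the kernel $K=|f|^2$ can be estimated for every stabilizer fiducial state and every pair of data points. The dependence on $\delta$ matches that of QKE up to logarithms. The same bound holds for any marginal output probability of a Clifford circuit interrupted by one layer of arbitrary single-qubit channels. The time remains polynomial if the fiducial circuit contains $O(\log n)$ non-Clifford rotations (cf. Appendix C.3).

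Two extreme cases explain the algorithm. Suppose first that half of the qubits of $|\psi\rangle$ are maximally mixed. Expanding each $O_j$ in Pauli matrices turns $f$ into a sum over the stabilizer group. Each stabilizer is determined by its restriction to either half, so this sum is an inner product of two product vectors, up to a signed permutation. Importance sampling estimates it with bounded variance [13].

For the GHZ state this argument fails, since no two qubits are maximally mixed. There we can sum in the computational basis instead. A string in the support is determined by its first bit, and also by its second. In both cases the summation variable can be read off twice, from disjoint sets of qubits. One reading is used to draw samples, and the other bounds the variance.

Our main step is to show that every stabilizer state is a two-level combination of these cases. Call a $b$-qubit stabilizer state *balanced* if some $\lfloor b/2\rfloor$ of its qubits are maximally mixed.

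**Theorem 2.** *For every stabilizer state $|\psi\rangle$ one can compute, in deterministic polynomial time, a partition of the qubits into blocks $B_i$, a Clifford unitary $W_i$ on each block, and two disjoint sets of blocks $I$ and $J$, with the following properties.*

1. *All block basis states $W_i|z_i\rangle$ are balanced, with a known maximally mixed subset.*
2. *Let $\mathcal A$ be the support of $(\bigotimes_iW_i^\dagger)|\psi\rangle$ in the computational basis. Reading the first bit of each block in $I$ is a bijection from $\mathcal A$ to $\{0,1\}^I$. The same holds for $J$.*

Finding a largest maximally mixed set of qubits is an instance of linear matroid parity. Lovász's min-max theorem [14] supplies a certificate that no larger set exists, and the self-duality of the stabilizer group turns this certificate into the blocks of Theorem 2 (cf. Appendix B). The algorithm then samples Pauli strings inside each block and basis labels across the blocks (cf. Appendix C).

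Kernel alignment also visits the states (2) with $\lambda\ne\pi/2$, which in general are not stabilizer states. We write $K_\lambda$ for their kernels.

**Theorem 3.** *Let $\Gamma$ be any graph on $n$ vertices.*

*(a) For all $x,\tilde x$ and $\lambda$, the entry $K_\lambda(x,\tilde x)$ can be estimated to error $\delta$, with failure probability $\xi$, in time $(1+\cos^2\lambda)^{2n}\,\mathrm{poly}(n,1/\delta,\log(1/\xi))$.*

*(b) Let $x_1,\dots,x_m$ be independent LCE samples, drawn uniformly from the cosets and perturbed as in [5], with any coset representatives and any error strength. There is a classical algorithm with running time $\mathrm{poly}(n,m,1/\delta,1/\xi)$ for which the following holds with probability at least $1-\xi$ over the samples. For every $\lambda$ and every pair of samples, it estimates $K_\lambda$ to error $\delta$ with failure probability at most $\xi$.*

Part (a) is efficient when $n\cos^2\lambda$ is logarithmic. Outside this window, the kernel matrix of the LCE data is close to the identity with high probability, which gives part (b). The guarantee holds for all $\lambda$ at once, so it applies when an optimizer chooses $\lambda$ from the data. Hence an entire polynomial-length run of the ideal algorithm of [5] can be sampled classically to inverse-polynomial total variation distance. This includes the shot noise, the alignment trajectory and the predicted labels (cf. Appendix D).

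*Conclusions:* The covariant kernel of single-qubit rotations on a stabilizer state can be estimated classically at any width, depth and connectivity. The graph-state learner for LCE therefore cannot reach a superpolynomial advantage through a change of coupling graph. A hard kernel for this representation needs a fiducial state that cannot be prepared with logarithmically many non-Clifford rotations.

The result has several limits. It concerns additive error, which is what QKE provides. Relative-error estimation is hard already for one layer of $T$ gates [11]. The polynomial in Theorem 3(b) has high degree, and we have not optimized it. We do not obtain polynomial time for worst-case data at arbitrary $\lambda$, for data encoded in two-qubit gates, or for graph-based forrelation with arbitrary two-body phases. The separation of [4] uses a different group and is unaffected.

## Appendix A: Stabilizer states

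We identify Pauli strings modulo phases with vectors in $\mathcal P=\mathbb F_2^{2n}$. As an operator, $p\in\mathcal P$ means the corresponding tensor product of $\mathbb 1,X,Y,Z$. The strings supported in a set $T$ of qubits form the subspace $\mathcal P_T$.

For a subspace $U$, let $U^\perp$ be the space of strings that commute with all of $U$. Its dimension is $2n-\dim U$. The subspace is *isotropic* if $U\subseteq U^\perp$ and *Lagrangian* if $U=U^\perp$. The stabilizer group of $|\psi\rangle$ defines a Lagrangian $S$. The mean value $\langle\psi|p|\psi\rangle$ is $\pm1$ for $p\in S$ and zero otherwise.

From $S\cap U^\perp=(S+U)^\perp$ we obtain

$$\dim(S\cap U^\perp)=n-\dim U+\dim(S\cap U). \tag{A1}$$

For $U=\mathcal P_T$, with $\bar T$ the complement of $T$, this reads

$$\dim(S\cap\mathcal P_{\bar T})=n-2|T|+\dim(S\cap\mathcal P_T). \tag{A2}$$

The reduced state on $T$ is maximally mixed exactly when $S\cap\mathcal P_T=0$. We then say that $T$ is *mixed* for $S$.

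We use three standard facts.

1. Given a basis of a Lagrangian on $b$ qubits, a Clifford unitary that conjugates $Z_1,\dots,Z_b$ to this basis can be found in polynomial time [15].
2. A stabilizer state has amplitudes of equal modulus on an affine space of bit strings and vanishes elsewhere. After polynomial preprocessing, a ratio of two nonzero amplitudes costs $O(n^2)$ operations [16].
3. The mean of a complex random variable with second moment $O(1)$ can be estimated to error $\delta$, with failure probability $\xi$, from $O(\delta^{-2}\log\frac1\xi)$ samples. One applies the median of means to the real and imaginary parts.

### A.1 Mean values for balanced states

The following estimator is the inner-product method of Van den Nest [13], applied in the Pauli basis as in direct fidelity estimation [17].

**Lemma 1.** *Let $|u\rangle$ be a $b$-qubit stabilizer state with Lagrangian $F$, and let $A$ be a mixed set of size $\lfloor b/2\rfloor$. For any product $O$ of single-qubit unitaries there is a random variable $X$ with*

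$$\mathbb E X=\langle u|O|u\rangle,\qquad \mathbb E|X|^2\le2 .$$

*After preprocessing that depends only on $F$ and $A$, each sample costs $O(b^2)$ operations.*

*Proof.* Write $O_j=\sum_Pq_j(P)P$. Unitarity gives $\sum_P|q_j(P)|^2=1$. Let $q_A$ and $q_{\bar A}$ be the products of the $q_j$ over $A$ and over its complement, and put $\sigma(p)=\langle u|p|u\rangle$. Then

$$\langle u|O|u\rangle=\sum_{p\in F}\sigma(p)\,q_A(p_A)\,q_{\bar A}(p_{\bar A}). \tag{A3}$$

The restriction $p\mapsto p_{\bar A}$ is injective on $F$, because $A$ is mixed. By Eq. (A2), the restriction $p\mapsto p_A$ has a kernel of dimension $b-2|A|\le1$.

Draw $a\in\mathcal P_A$ from the product distribution $|q_A(a)|^2$ and set

$$X=\frac1{\overline{q_A(a)}}\sum_{p\in F:\ p_A=a}\sigma(p)\,q_{\bar A}(p_{\bar A}).$$

Its mean is the sum (A3). The sum defining $X$ has at most two terms, so injectivity gives

$$\mathbb E|X|^2\le2\sum_{p\in F}|q_{\bar A}(p_{\bar A})|^2\le2.$$

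After Gaussian elimination, the solutions of $p_A=a$ follow from a matrix-vector product. Their signs follow from multiplying at most $b$ signed generators. Both steps cost $O(b^2)$. ∎

## Appendix B: The block decomposition

### B.1 Linear matroid parity

Let $L_1,\dots,L_n$ be subspaces of dimension at most two in a finite-dimensional vector space $\mathcal V$ over $\mathbb F_2$. Write $L(B)=\sum_{j\in B}L_j$. An index set $M$ is a *matching* if $\dim L(M)=2|M|$. Lovász's theorem [14] states that the largest size $\nu$ of a matching is

$$\nu=\min_{N,\{B_i\}}\left(\dim N+\sum_i\left\lfloor\frac{\dim(N+L(B_i))-\dim N}{2}\right\rfloor\right), \tag{B1}$$

where $N$ ranges over the subspaces of $\mathcal V$ and $\{B_i\}$ over the partitions of the index set. The theorem is usually stated for subspaces of dimension exactly two. Smaller ones belong to no matching, and they contribute zero as singleton parts.

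A maximum matching can be found in deterministic polynomial time [18]. We also need a minimizer of (B1). For completeness, Appendix B.3 obtains one from polynomially many calls to the matching algorithm.

We take $\mathcal V=\mathcal P/S$ and let $L_j$ be the image of $\mathcal P_{\{j\}}$. A set $M$ is then a matching exactly when $S\cap\mathcal P_M=0$. Thus $\nu$ is the largest size of a mixed set.

### B.2 Proof of Theorem 2

Consider a partition into blocks of sizes $b_i=|B_i|$. A *block subspace* is a direct sum $U=\bigoplus_iU_i$ with $U_i\subseteq\mathcal P_{B_i}$. Its complement $U^\perp$ is again a block subspace. With $u_i=\dim U_i$, define the cost

$$c(U)=n-\dim(S\cap U)+\sum_i\lfloor u_i/2\rfloor. \tag{B2}$$

Since $\lfloor(2b_i-u_i)/2\rfloor=b_i-u_i+\lfloor u_i/2\rfloor$, Eq. (A1) gives

$$c(U)=\dim U-\dim(S\cap U)+\sum_i\left\lfloor\frac{2b_i-u_i}{2}\right\rfloor=c(U^\perp). \tag{B3}$$

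We construct a Lagrangian block subspace of cost at most $\nu$ in three steps. A fourth step compares it with a largest mixed set, and a fifth defines the bases.

*Step 1: a block subspace of cost at most $\nu$.* Take a minimizer $(N,\{B_i\})$ of (B1). Let $U_i$ consist of the strings in $\mathcal P_{B_i}$ whose image in $\mathcal P/S$ lies in $N$. Then $\dim(N+L(B_i))-\dim N=2b_i-u_i$. The image of $U$ lies in $N$, so $\dim U-\dim(S\cap U)\le\dim N$. Equation (B3) now gives $c(U)\le\nu$.

*Step 2: making it isotropic.* Let $Q=U\cap U^\perp$. This is an isotropic block subspace with $Q^\perp=U+U^\perp$. The spaces $S\cap U$ and $S\cap U^\perp$ intersect in $S\cap Q$, and their sum lies in $S\cap Q^\perp$. Therefore

$$\dim(S\cap Q)+\dim(S\cap Q^\perp)\ge\dim(S\cap U)+\dim(S\cap U^\perp).$$

The commutation form is alternating and non-degenerate on $U_i/Q_i$, so $\dim Q_i$ and $u_i$ have the same parity. The quantity $\lfloor u/2\rfloor+\lfloor(2b_i-u)/2\rfloor$ depends only on the parity of $u$. It follows that

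$$c(Q)+c(Q^\perp)\le c(U)+c(U^\perp).$$

By Eq. (B3), $c(Q)\le c(U)\le\nu$.

*Step 3: making it Lagrangian.* Put $d=n-\dim Q$ and

$$F=Q+(S\cap Q^\perp).$$

Both summands are isotropic and they commute with each other, so $F$ is isotropic. Their intersection is $S\cap Q$, and Eq. (A1) gives $\dim(S\cap Q^\perp)=\dim(S\cap Q)+d$. Hence $\dim F=n$ and

$$\dim(S\cap F)\ge\dim(S\cap Q)+d. \tag{B4}$$

Suppose that $\ell$ blocks have $\dim Q_i<b_i$. These deficits sum to $d$, so $\ell\le d$. Merge these blocks, if there are any, into one block $B_0$.

On each remaining block $Q_i$ is Lagrangian, so the component on that block of any string in $F\subseteq Q^\perp$ lies in $Q_i\subseteq F$. Thus $F=\bigoplus_iF_i$ is a block subspace for the new partition. Its components are isotropic and their dimensions sum to $n$, so each is Lagrangian on its block.

Passing from $Q$ to $F$ raises the sum of floors in Eq. (B2) by at most

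$$\frac{b_0}{2}-\sum_{i\ \mathrm{merged}}\frac{\dim Q_i-1}{2}=\frac{d+\ell}{2}\le d.$$

Equation (B4) compensates for this increase, so $c(F)\le c(Q)$. From here on the blocks are those of the new partition. With $r=\dim\big(F/(S\cap F)\big)$, we have shown that

$$r+\sum_i\lfloor b_i/2\rfloor\le\nu. \tag{B5}$$

*Step 4: comparison with a largest mixed set.* Let $M$ be mixed for $S$, with $|M|=\nu$. Put $M_i=M\cap B_i$ and $\bar M_i=B_i\setminus M$, and define

$$k_i=\dim(F_i\cap\mathcal P_{M_i}),\qquad\bar k_i=\dim(F_i\cap\mathcal P_{\bar M_i}).$$

Equation (A2), applied to $F_i$, gives

$$\bar k_i=b_i-2|M_i|+k_i. \tag{B6}$$

Since $\bar k_i\ge0$, we have $|M_i|\le\lfloor(b_i+k_i)/2\rfloor\le\lfloor b_i/2\rfloor+k_i$. The space $F\cap\mathcal P_M$ has dimension $\sum_ik_i$. It meets $S$ trivially, so it embeds in $F/(S\cap F)$ and $\sum_ik_i\le r$. Together with Eq. (B5),

$$\nu=\sum_i|M_i|\le\sum_i\big(\lfloor b_i/2\rfloor+k_i\big)\le r+\sum_i\lfloor b_i/2\rfloor\le\nu.$$

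All these inequalities are therefore equalities. Using Eq. (B6) once more, we obtain

$$\sum_ik_i=r,\qquad|M_i|=\lfloor b_i/2\rfloor+k_i,\qquad k_i+\bar k_i=b_i-2\lfloor b_i/2\rfloor\le1. \tag{B7}$$

If $k_i=0$, then $M_i$ is mixed for $F_i$ and has size $\lfloor b_i/2\rfloor$. If $k_i=1$, then $b_i$ is odd and $\bar k_i=0$, so $\bar M_i$ has these properties. Every stabilizer state with Lagrangian $F_i$ is thus balanced.

Let $I=\{i:k_i=1\}$ and $J_0=\{i:\bar k_i=1\}$. These sets are disjoint by Eq. (B7). For $i\in I$, let $\kappa_i$ generate $F_i\cap\mathcal P_{M_i}$. For $i\in J_0$, let $\kappa_i$ generate $F_i\cap\mathcal P_{\bar M_i}$.

The $r$ strings $\kappa_i$ with $i\in I$ form a basis of $F\cap\mathcal P_M$, and hence give a basis of $F/(S\cap F)$. The strings with $i\in J_0$ span $F\cap\mathcal P_{\bar M}$. By Eq. (B6), this space has dimension $n-2\nu+r$. By Eq. (A2), its intersection with $S$ has dimension at most $\dim(S\cap\mathcal P_{\bar M})=n-2\nu$. Its image is therefore all of $F/(S\cap F)$. Choose $J\subseteq J_0$ so that the $\kappa_i$ with $i\in J$ give a second basis of this quotient.

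*Step 5: the block bases.* Choose $W_i$ to conjugate the $Z$-type strings on $B_i$ onto $F_i$. For $i\in I\cup J$, require also that it sends $Z$ on the first qubit to $\kappa_i$. Each state $W_i|z_i\rangle$ has Lagrangian $F_i$, which proves property 1.

Through this conjugation, each element of $F$ defines a linear function of the bit string $z$. The function is constant on $\mathcal A$ exactly when the element stabilizes $|\psi\rangle$ up to a sign, that is, when it lies in $S\cap F$. Hence $F/(S\cap F)$ is the dual of the direction space of $\mathcal A$, and any basis of it gives affine coordinates on $\mathcal A$. The function defined by $\kappa_i$ is the first bit of block $i$. This proves property 2.

Given a maximum matching and a minimizer of (B1), every step is linear algebra over $\mathbb F_2$. ∎

### B.3 Computing a minimizer

Call a nonzero vector $v$ *forced* if it lies in the span of every maximum matching. The matchings in $\mathcal V/\langle v\rangle$ are exactly the matchings whose span avoids $v$. One call to the matching algorithm therefore either shows that $v$ is forced or returns a maximum matching that avoids it.

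To find a forced vector, start from the span of one maximum matching and test a nonzero vector in it. If the vector is not forced, intersect the current space with the span of the matching that avoids it. The dimension falls each time, and no forced vector is lost. We either find a forced vector or learn that there is none.

Divide out forced vectors until none remains. Each division lowers the matching number. We obtain a subspace $N$ such that the family in $\mathcal V/N$ has no forced vector and has matching number $\nu'\le\nu-\dim N$. It remains to partition this family so that $\sum_i\lfloor\frac12\dim L(B_i)\rfloor\le\nu'$.

Set aside the members of dimension below two as singleton parts. Put every other member in a class of its own. For a pair of classes, choose distinct nonzero vectors $v,v'$ from one member of each. If adding the member $\langle v,v'\rangle$ leaves the matching number unchanged, add it and merge it with both classes. Stop when this test fails for every pair of classes.

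The enlarged family has no forced vector, since the old maximum matchings remain maximum. Every minimizer of (B1) for it therefore has zero subspace. Otherwise, dividing by a nonzero vector of that subspace would lower the bound by one, and the vector would be forced.

Take a minimizer with the fewest parts, and let $d_i$ be the dimension spanned by part $i$. Every maximum matching has exactly $\lfloor d_i/2\rfloor$ members in that part. Each $d_i$ is odd, since otherwise these members would span the part and its nonzero vectors would be forced. The spans of different parts intersect trivially, since otherwise merging the two parts would not raise the value.

Each class is connected through shared nonzero vectors, so it lies in one part. If a part contained two classes, their test member would lie in its span. By (B1), adding that member would not raise the matching number, contrary to the stopping rule. The classes are therefore the parts of a minimizer. Deleting the added members gives the required partition. The whole procedure makes $O(n^3)$ calls to the matching algorithm.

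## Appendix C: Classical kernel estimation algorithm

### C.1 Expansion in the block bases

Assume first that all $O_j$ are unitary, and write $O_{B_i}$ for their product over a block. Let $\chi(z)$ be the amplitudes of $(\bigotimes_iW_i^\dagger)|\psi\rangle$, and define

$$a_i(z_i,w_i)=\langle z_i|W_i^\dagger O_{B_i}W_i|w_i\rangle .$$

The amplitudes have equal modulus on $\mathcal A$. Hence $f$ is the uniform average over $z\in\mathcal A$ of

$$f_z=\sum_{w\in\mathcal A}\frac{\chi(w)}{\chi(z)}\prod_ia_i(z_i,w_i). \tag{C1}$$

Fix $z$ and put $|u_i\rangle=W_i|z_i\rangle$. We have $W_i|w_i\rangle=P|u_i\rangle$ for the signed Pauli string $P=W_iX^{z_i\oplus w_i}W_i^\dagger$. Thus $a_i=\langle u_i|O_{B_i}P|u_i\rangle$ is the mean value of a product unitary in a balanced state, and Lemma 1 applies.

Let $t(w_i)$ be the first bit of $w_i$. For $i\in I\cup J$, define the probability distribution

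$$p_i(t)=\sum_{w_i:\ t(w_i)=t}|a_i(z_i,w_i)|^2=\frac{1+(-1)^t\langle u_i|O_{B_i}\kappa_iO_{B_i}^\dagger|u_i\rangle}{2}, \tag{C2}$$

where $w_i$ runs over all strings on the block. The operator $O_{B_i}\kappa_iO_{B_i}^\dagger$ is again a product unitary, so Lemma 1 also estimates $p_i$.

We use the blocks in $I$ to sample $w$, and those in $J$ to bound the variance. These two sets play the role of the two sides of the vertex partition in [12].

### C.2 Stochastic algorithm

Set $\eta_i=b_i/n$, so that $\sum_i\eta_i=1$.

> **Algorithm 1.** One sample for the mean value $f$.
>
> 1. Draw $z\in\mathcal A$ uniformly.
> 2. For each $i\in I$, use Lemma 1 to obtain $\hat p_i(0)\in[0,1]$ within $\eta_i$ of $p_i(0)$. Put $\hat p_i(1)=1-\hat p_i(0)$ and $\pi_i(t)=\dfrac{\hat p_i(t)+2\eta_i}{1+4\eta_i}$.
> 3. Draw independent bits $t_i\sim\pi_i$ for $i\in I$. Find the unique $w\in\mathcal A$ with $t(w_i)=t_i$ for all $i\in I$.
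> 4. For every block, let $\hat a_i$ be the average of $\lceil2/\eta_i\rceil$ fresh samples from Lemma 1 for $a_i(z_i,w_i)$.
> 5. Return $Y=\dfrac{\chi(w)}{\chi(z)}\cdot\dfrac{\prod_i\hat a_i}{\prod_{i\in I}\pi_i(t_i)}$.

*Proof of Theorem 1.* Condition on $z$ and on the outcome of step 2. Every $w\in\mathcal A$ is drawn with the positive probability $\prod_{i\in I}\pi_i(t(w_i))$. Given $w$, the $\hat a_i$ are independent and unbiased. The conditional mean of $Y$ is therefore exactly $f_z$.

Suppose that step 2 meets its stated accuracy. For $i\in I$ and $t=t(w_i)$,

$$|a_i|^2+\eta_i\le p_i(t)+\eta_i\le(1+4\eta_i)\,\pi_i(t).$$

For $i\in J$ we use $|a_i|^2\le p_i(t(w_i))$, and for the remaining blocks $|a_i|\le1$. Lemma 1 gives $\mathbb E|\hat a_i|^2\le|a_i|^2+\eta_i$, so

$$\begin{aligned}
\mathbb E|Y|^2&\le\sum_{w\in\mathcal A}\frac{\prod_i(|a_i|^2+\eta_i)}{\prod_{i\in I}\pi_i(t(w_i))}\\
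&\le\prod_{i\in I}(1+4\eta_i)\prod_{i\notin I\cup J}(1+\eta_i)\ \sum_{w\in\mathcal A}\ \prod_{i\in J}\big(p_i(t(w_i))+\eta_i\big).
\end{aligned}$$

By Theorem 2, the first bits of the blocks in $J$ run through $\{0,1\}^J$ exactly once as $w$ runs through $\mathcal A$. The last sum is thus $\prod_{i\in J}(1+2\eta_i)$, and

$$\mathbb E|Y|^2\le\exp\Big(4\sum_i\eta_i\Big)=e^4. \tag{C3}$$

To account for failures in step 2, consider an idealized algorithm that replaces any inaccurate $\hat p_i$ by the exact $p_i$. Its samples are independent, have mean $f$ and obey (C3). The median of means of $T=O(\delta^{-2}\log\frac1\xi)$ such samples is within $\delta$ of $f$, except with probability $\xi/2$. We run each estimate in step 2 with failure probability $\xi/(2nT)$. The real and idealized runs then coincide, except with probability $\xi/2$.

One estimate in step 2 uses $O(\eta_i^{-2}\log\frac{nT}\xi)$ samples of cost $O(b_i^2)$, which is $O(n^2\log\frac{nT}\xi)$ operations. There are at most $n$ blocks. Step 4 costs $O(\sum_inb_i)=O(n^2)$, and the other steps also cost $O(n^2)$. Multiplying by $T$ gives the stated running time.

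Finally, every contraction $O_j$ is the average of two unitaries. To see this, write its singular values as $\cos\alpha$ and replace them by $e^{i\alpha}$ or by $e^{-i\alpha}$. At the start of each sample, choose one of the two unitaries independently for each qubit. The mean of $Y$ is still $f$, and (C3) still holds. ∎

For the kernel, we project the estimate of $f$ onto the unit disc and take its squared modulus. The error is at most $2\delta$.

### C.3 Additional considerations

*One layer of channels.* Let a product channel $\bigotimes_j\mathcal E_j$ act on a stabilizer state $|\psi\rangle$, followed by a Clifford circuit and a computational-basis measurement of any subset of the qubits. Pulled back through the Clifford circuit, the projector for a given outcome is the uniform average of a group of signed Pauli strings $\pm p$. The outcome probability is therefore the average of

$$\pm\langle\psi|\textstyle\bigotimes_j\mathcal E_j^\dagger(p_j)|\psi\rangle.$$

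Each $\mathcal E_j^\dagger$ is positive and unital, so $\|\mathcal E_j^\dagger(p_j)\|\le1$. Drawing a fresh string for each sample of Algorithm 1 estimates the probability within the bound of Theorem 1.

*Non-Clifford fiducial states.* Suppose that $|\phi\rangle=\sum_l\gamma_lV_l|\psi\rangle$, where the $V_l$ are product unitaries, and put $\Lambda=\sum_l|\gamma_l|$. Draw $l,l'$ independently with probabilities $|\gamma_l|/\Lambda$. Run Algorithm 1 on $V_l^\dagger OV_{l'}$, and multiply the result by $\Lambda^2$ and by the phase of $\bar\gamma_l\gamma_{l'}$. In the idealized run this has mean $\langle\phi|O|\phi\rangle$ and

$$\mathbb E|Y|^2\le e^4\Lambda^4. \tag{C4}$$

If a Clifford circuit contains $k$ rotations $e^{i\alpha P}=\cos\alpha+iP\sin\alpha$, we expand each one and commute the Pauli strings to the end. This gives such a sum with a product distribution on $l$ and with $\Lambda\le2^{k/2}$. The number of samples grows by at most $4^k$.

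## Appendix D: The learning problem

### D.1 Variational states near the graph state

We prove Theorem 3(a). Let $|\Gamma\rangle=|\psi_{\pi/2}\rangle$ and $\mu=\cos\lambda$, and let $\Pi_k$ project onto Hamming weight $k$. Then

$$|\psi_\lambda\rangle=\sum_{k=0}^n\beta_k\Pi_k|\Gamma\rangle,\qquad\beta_k=2^{n/2}\cos^{n-k}\tfrac\lambda2\,\sin^k\tfrac\lambda2 .$$

We have $\beta_k^2=(1+\mu)^{n-k}(1-\mu)^k$. In the state $|\psi_\lambda\rangle$, weight $k$ has probability $2^{-n}\binom nk\beta_k^2$. The mean of $\beta_k^2$ under this distribution is

$$2^{-n}\sum_k\binom nk\beta_k^4=(1+\mu^2)^n.$$

Delete the terms with $\beta_k^2>(1+\mu^2)^n/\delta^2$, and call the resulting vector $|\phi\rangle$. By Markov's inequality, $\|\phi-\psi_\lambda\|\le\delta$. Since $\|\phi\|\le1$, the mean value of any unitary changes by at most $2\delta$.

We now expand the weight projectors in product unitaries by a discrete Fourier transform. Egginger *et al.* use the same device for a different family of kernels [19]. With $\omega=e^{2\pi i/(n+1)}$ and $V_l=\mathrm{diag}(1,\omega^l)^{\otimes n}$,

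$$|\phi\rangle=\sum_{l=0}^n\gamma_lV_l|\Gamma\rangle,\qquad\gamma_l=\frac1{n+1}\sum_{k\ \mathrm{kept}}\beta_k\,\omega^{-kl}.$$

The Cauchy–Schwarz inequality and Parseval's identity give

$$\Lambda^2\le(n+1)\sum_l|\gamma_l|^2=\sum_{k\ \mathrm{kept}}\beta_k^2\le\frac{(n+1)(1+\mu^2)^n}{\delta^2}.$$

Equation (C4) proves the claim, after rescaling $\delta$ by a constant. ∎

### D.2 Coset data at all values of the parameter

The proof of Theorem 3(b) uses one property of the data. Up to a phase, each sample has the form $D_x=hs$, where $s$ is uniform in $S$ and independent of the product unitary $h$.

This is immediate for the general LCE model of [5], which multiplies a uniform coset element on the left by a random error. It also holds for the experimental model of [5], which adds Gaussian errors to Euler angles. Write $R_P(\theta)=e^{-i\theta P/2}$. On one qubit, the coset element $R_X(c_1)R_Z(c_2)X^aZ^b$ has Euler angles $(c_1+a\pi,\,(-1)^ac_2+b\pi)$. Adding errors $(e_1,e_2)$ gives, up to a phase,

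$$R_X(c_1+e_1)\,R_Z(c_2+(-1)^ae_2)\,X^aZ^b.$$

The errors are independent and symmetric, so the law of the first two factors does not depend on $s$.

Averaging $|\psi_\lambda\rangle\langle\psi_\lambda|$ over conjugation by $S$ dephases it in the basis $Z^y|\Gamma\rangle$. The CZ gates cancel in the overlaps $\langle\Gamma|Z^y|\psi_\lambda\rangle$. The eigenvalues of the averaged state are therefore products of $n$ factors $(1\pm\sin\lambda)/2$, whatever the graph. For two independent samples,

$$\mathbb E\,K_\lambda(x,\tilde x)\le\Big(\frac{1+|\sin\lambda|}{2}\Big)^n\le e^{-n\mu^2/4}. \tag{D1}$$

This is an instance of the exponential concentration studied in [20].

To make the bound uniform in $\lambda$, note that $\|\partial_\lambda\psi_\lambda\|=\sqrt n/2$. Every kernel entry is therefore Lipschitz in $\lambda$ with constant $2\sqrt n$. Define

$$g=\lceil8\pi\sqrt n/\delta\rceil,\qquad\tau=4\ln\frac{m^2g}{\delta\xi},\qquad\Omega=\{\lambda\in[0,2\pi]:n\cos^2\lambda\ge\tau\}.$$

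Divide $[0,2\pi]$ into $g$ equal intervals, and choose a point of $\Omega$ in each interval that meets $\Omega$. By Eq. (D1), Markov's inequality and a union bound, the probability that some off-diagonal entry exceeds $\delta/2$ at some chosen point is at most

$$\frac{m^2}{2}\cdot g\cdot\frac2\delta\,e^{-\tau/4}=\xi .$$

Outside this event, the Lipschitz bound shows that all off-diagonal entries are at most $\delta$ throughout $\Omega$.

For $\lambda\in\Omega$, the algorithm returns the corresponding entry of the identity matrix. For all other $\lambda$ it uses Theorem 3(a). There $(1+\mu^2)^{2n}\le e^{2\tau}=\big(m^2g/(\delta\xi)\big)^8$, which is polynomial. This proves Theorem 3(b). ∎

### D.3 Simulation of kernel alignment

Consider any learner that is classical apart from $q$ calls to ideal QKE, each with $R$ shots, on $m$ training and test points. It may choose $\lambda$ and the pair of points adaptively. The alignment, training and classification stages of [5] have this form.

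Replace each call by a draw from $\mathrm{Binomial}(R,\hat K)$, where $\hat K\in[0,1]$ is the estimate from Theorem 3(b). If $|\hat K-K_\lambda|\le\delta$, this draw can be coupled to the true count of all-zero outcomes so that the two differ with probability at most $R\delta$. Coupling the calls in order bounds the total variation distance between the two complete runs, including the random data, by

$$\xi+q\,(R\delta+\xi).$$

For a target distance $\varepsilon$, take $\delta=\varepsilon/(3qR)$ and $\xi=\varepsilon/(3q)$. All calls are then simulated in time $\mathrm{poly}(n,m,q,R,1/\varepsilon)$.
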